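\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Irrational $L^2$-dimensions in coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{que}{Question}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\G}{\Gamma}
\newcommand{\OO}{{\cal O}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\maketitle

{\bf Abstract.} We show that the analog of the Atiyah conjecture for coherent
cohomology is false. The $L^2$ sections of an ample line bundle on the universal
covering of a projective surface can have irrational von Neumann dimension, even
when the fundamental group is torsion-free and nilpotent. We also obtain
irrational $L^2$-Hodge numbers and irrational dimensions of harmonic spinors,
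and we show that the $L^2$-dimensions produced by our construction span the
real periods.

\vspace{8mm}

\section{Introduction}

Let $X$ be a compact complex manifold, $\widetilde X\to X$ a Galois covering with
group $\G$, and $F$ a holomorphic vector bundle on $X$. The square integrable
harmonic $(0,q)$-forms on $\widetilde X$ with values in $F$ form a Hilbert space
of finite von Neumann dimension (notation $h^q_\G(X,F)$). Atiyah [At] proved that
the alternating sum of these real numbers is the integer $\chi(X,F)$. For the de
Rham complex he asked whether the individual dimensions can be non-integral or
irrational. The Atiyah conjecture predicts that they are integers if $\G$ is
torsion-free. This is a theorem for torsion-free nilpotent groups (see [Li]).
The irrational $L^2$-Betti numbers of [Au], [Gra] and [PSZ] come from groups with
finite subgroups of unbounded order.

The same question arises for the numbers $h^q_\G(X,F)$. They became a tool of
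algebraic geometry in [Gro] and [Ko], and their general theory was developed by
Campana and Demailly [CD] and by Eyssidieux [Ey]. If $\G=\Z^d$, then
$h^q_\G(X,F)$ is the generic value of $h^q(X,F\otimes\alpha)$ on the torus of
unitary characters $\alpha$, so it is an integer (see [DL] for the related towers
of abelian coverings). As far as we know, no non-integral value has been found
for a torsion-free group, and the question was open already for nilpotent groups.

We answer it in the negative. The simplest example is a curve
$\{f(a)=f'(a')\}$ in the square of an elliptic curve, where $f$ and $f'$ are
elliptic functions of order $16$. It has a covering whose group is a lattice in
the five-dimensional Heisenberg group, and a line bundle $L$ with
$h^0_\G=2\sqrt3$. In higher dimensions the same construction gives universal
coverings of projective manifolds. The $L^2$-Betti numbers of all these coverings
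are integers.

Here is the mechanism. Our manifolds lie in abelian varieties, and certain
indefinite line bundles become trivial on them. A character of the center of
$\G$ then plays the role of a real power of such a bundle. Real powers carry only
a projective action of the lattice, and the resulting dimensions vary
continuously. This is the twisting device of Gromov [Gro]. We show that in low
degrees the twisted cohomology of the submanifold is that of the abelian variety.
Its dimension is then a cohomological rank function in the sense of [BPS] and
[JP]. The number $h^q_\G$ is the average of this function, that is, the integral
of a determinant over a semi-algebraic set. The manifolds themselves are not
new: they are of the kind used by Campana [Ca] and by Carlson and Toledo [CT] to
produce nilpotent K\"ahler groups.

The paper is organized as follows. Section 2 contains the irrational example
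(Theorem 1) and the integral formula behind it (Theorem 2). In Section 3 we
express the same number as a limit over finite coverings. We then find irrational
dimensions for two operators which involve no auxiliary bundle, namely the spin
Dirac operator (Theorem 3) and the Dolbeault Laplacian (Theorem 4). In Section 4
we prove that the numbers given by Theorem 2 span the real periods of Kontsevich
and Zagier (Theorem 5).

\section{Line bundles on nilpotent coverings}

\subsection{A fiber product of abelian varieties}

Let $E=\C/\Z[i]$. For a real symmetric $n\times n$ matrix $M$ we put
$$M(z,w)=\sum M_{ab}z_a\overline w_b,\qquad \varphi_M(z)=\pi M(z,z).$$
If $M$ is integral, the Appell--Humbert theorem gives Hermitian line bundles on
$E^n$ whose pull-back to $\C^n$ is the trivial bundle with the metric
$e^{-\varphi_M}$. We call them bundles {\it of type} $M$. The {\it index} of $M$
is the number of its negative eigenvalues. We put $d_q(M)=|\det M|$ if the index
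of $M$ is $q$, and $d_q(M)=0$ otherwise.

Fix integers $N\ge1$ and $m\ge2$. Let $H$ be the external product of $N$ copies
of $\OO_E(m\cdot0)$. It is a symmetric, ample and globally generated line bundle
of type $m\cdot Id$ on $E^N$. Choose sections $s=(s_0,\dots,s_N)$ of $H$ without
common zeros, and put $t=gs$ for a general $g\in GL_{N+1}(\C)$. They define
finite surjective maps $f,f':E^N\to\PP^N$. By Kleiman's transversality theorem
the fiber product
$$Z=\{(a,a')\in E^N\times E^N\ |\ f(a)=f'(a')\}$$
is smooth of dimension $N$.

The line bundle $R=H\boxtimes H^{-1}$ on $E^{2N}$ has type $mJ$, where
$J=diag(Id_N,-Id_N)$. On $Z$ it has a nowhere vanishing section $\sigma$,
defined by $s(a)=\sigma\, t(a')$. Let $R^\times$ be the variety of non-zero
vectors of $R$, and let $G=\pi_1(R^\times)$. This group is the central extension
of $\Z[i]^{2N}$ by $\Z$ with commutator form $\pm m\,{\rm Im}\,J(\cdot,\cdot)$.
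So it is a torsion-free lattice in the Heisenberg group of dimension $4N+1$.
The following fact is known (cf. [Ca], [CT]). We recall the argument.

\begin{prp} The manifold $Z$ is connected. The map $\sigma_*:\pi_1(Z)\to G$ is
surjective, and it is an isomorphism if $N\ge2$.
\end{prp}

{\it Proof.} We use the Lefschetz theorem of Goresky and MacPherson
([GM], Part II, 1.2; see also [FL], Theorem 9.1). It says that if
$\psi:Y\to\PP^r$ is a quasi-finite morphism from a smooth connected variety of
dimension $d$, and $\Pi_\varepsilon$ is a small tubular neighborhood of a linear
subspace $\Pi$ of codimension $c$, then the pair
$(Y,\psi^{-1}\Pi_\varepsilon)$ is $(d-c)$-connected.

Take $Y=R^\times$ and $\psi(a,a',v)=[s(a):v\,t(a')]\in\PP^{2N+1}$. This is a
finite map onto the open set $\{[y:y']\ |\ y\ne0,\ y'\ne0\}$. That set contains
the subspace $\Pi=\{y=y'\}$ of codimension $N+1$, and
$\psi^{-1}\Pi=\sigma(Z)$. By properness, $\psi^{-1}\Pi_\varepsilon$ retracts by
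deformation onto $\sigma(Z)$ for small $\varepsilon$. Hence the pair
$(R^\times,\sigma(Z))$ is $N$-connected. $\blacksquare$

Thus $Z$ has a connected Galois covering with group $G$, which is the universal
covering if $N\ge2$.

\begin{thm} Let $m=16$. Let $D$ be the symmetric $2N\times2N$ matrix with $4$ on
the diagonal, $2$ in the places $(1,N+1)$ and $(N+1,1)$, and $0$ elsewhere. Let
$L$ be the restriction to $Z$ of a line bundle of type $D$. Then $L$ is ample and
globally generated, and
$$h^0_G(Z,L)=\frac1{16}\int_{-\sqrt{12}}^{\sqrt{12}}
(12-x^2)(16-x^2)^{N-1}\,dx .$$
This number is a positive rational multiple of $\sqrt3$. It equals $2\sqrt3$ for
$N=1$ and $136\sqrt3/5$ for $N=2$. Moreover $h^q_G(Z,L)=0$ for $2\le q<N$.
\end{thm}

\subsection{The integral formula}

We shall prove a more general statement, which is needed in Section 4. For
$k\ge1$ and $l\ge0$ put
$$X=Z^k\times E^l\ \subset\ A=E^n,\qquad n=2Nk+l,\qquad \G=G^k\times\Z[i]^l .$$
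By Proposition 1, $X$ has a connected covering $\widetilde X$ with group $\G$,
which is universal if $N\ge2$. Let $J_j$ be the diagonal $n\times n$ matrix which
equals $J$ on the $j$-th factor $E^{2N}$ and is zero elsewhere.

\begin{thm} Let $D$ be an integral symmetric $n\times n$ matrix whose eigenvalues
are less than $m/2$. Let $L$ be the restriction to $X$ of a line bundle of type
$D$. Then for $q<N$
$$h^q_\G(X,L)=m^{-k}\int_{[-m/2,\,m/2]^k}d_q(D+x_1J_1+\dots+x_kJ_k)\,dx .$$
\end{thm}

Let us first deduce Theorem 1. We take $k=1$ and $l=0$. The eigenvalues of $D$
lie in $\{2,4,6\}$, so Theorem 2 applies. Since $D/2$ is integral and positive,
a bundle of type $D$ is the square of an ample bundle, hence is globally
generated. The matrix $D+xJ$ is the direct sum of the block
$\left(\begin{smallmatrix}4+x&2\\2&4-x\end{smallmatrix}\right)$, of $N-1$ entries
$4+x$ and of $N-1$ entries $4-x$. Its index is $0$ for $|x|<\sqrt{12}$, is $1$
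for $\sqrt{12}<|x|<4$, and is $N$ for $|x|>4$. This gives the formula and the
vanishing. The integrand is an even polynomial with rational coefficients,
positive inside the interval, so the integral is a positive rational multiple of
$\sqrt3$.

\medskip

{\it Proof of Theorem 2.} Put $\Lambda=\Z[i]^n$. Let $p:\C^n\to A$ be the
projection, and let $\widehat X=p^{-1}(X)$. All manifolds carry the metric induced
from $\C^n$. We divide the argument into five steps.

{\it Step 1. Twisted dimensions.} Let $M$ be a real symmetric matrix. The
operators
$$(U_\lambda h)(z)=h(z-\lambda)\,e^{\pi M(z,\lambda)-\pi M(\lambda,\lambda)/2},
\qquad\lambda\in\Lambda,$$
act on $(0,q)$-forms on $\C^n$ and on $\widehat X$. They commute with $\db$ and
with restriction to $\widehat X$. They are unitary for any weight which is
$e^{-\varphi_M}$ times a positive $\Lambda$-periodic function. They form a
projective representation of $\Lambda$ whose cocycle depends only on $M$.

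For a closed invariant subspace ${\cal H}$ of square integrable forms, with
orthogonal projection $P$, put
$$\dim_\Lambda{\cal H}={\rm Tr}(1_\Omega P\,1_\Omega),$$
where $\Omega$ is a fundamental domain of $\Lambda$. This is the von Neumann
dimension over the twisted group algebra of $\Lambda$. By polar decomposition it
is preserved by bounded bijections which commute with the $U_\lambda$.

{\it Step 2. Fourier transform along the center.} For each factor $Z$, the
section $\sigma$ lifts to a nowhere vanishing holomorphic function $\sigma_j$ on
$\widehat X$. The function $|\sigma_j|^2e^{-m\varphi_{J_j}}$ is
$\Lambda$-periodic. By the definition of the covering,
$$\widetilde X=\{(z,u)\in\widehat X\times\C^k\ |\ e^{2\pi iu_j}=\sigma_j(z),\
j=1,\dots,k\},$$
and the central subgroup $\Z^k\subset\G$ acts by translations in $u$. Forms with
values in $L$ are ordinary forms on $\widetilde X$ with the weight
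$e^{-\varphi_D}$. For such a form $h$ and $\theta\in[-1/2,1/2]^k$ put
$$h_\theta(z)=\sum_{\nu\in\Z^k}e^{2\pi i\,\theta\cdot(u+\nu)}\,h(z,u+\nu),
\qquad w_\theta=e^{-\varphi_D}\prod_j|\sigma_j|^{-2\theta_j}.$$
By Parseval's identity, $h\mapsto(h_\theta)$ identifies the $L^2$ forms on
$\widetilde X$ with the direct integral of the spaces of $L^2$ forms on
$\widehat X$ with the weights $w_\theta$. The weight $w_\theta$ is
$e^{-\varphi_M}$ times a smooth positive periodic function, where
\begin{equation}\label{M}
M=D+\sum_j x_jJ_j,\qquad x_j=m\theta_j .
\end{equation}
The function $e^{2\pi i\theta\cdot u}$ is holomorphic, so the transform commutes
with $\db$. Hence the space of harmonic $(0,q)$-forms on $\widetilde X$ is the
direct integral of the spaces ${\cal H}^q_\theta$ of harmonic forms on
$(\widehat X,w_\theta)$.

Choose a fundamental domain of $\G$ which maps bijectively onto a fundamental
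domain $\Omega\subset\widehat X$ of $\Lambda$. For every $\theta$, an orthonormal
basis of the forms supported in the first domain is sent to an orthonormal basis
of the forms supported in $\Omega$. Computing traces in these bases we get
\begin{equation}\label{int}
h^q_\G(X,L)=\int_{[-1/2,\,1/2]^k}\dim_\Lambda{\cal H}^q_\theta\;d\theta .
\end{equation}
Thus it suffices to prove that $\dim_\Lambda{\cal H}^q_\theta=d_q(M)$ for $q<N$
and almost all $\theta$.

{\it Step 3. Twisted cohomology of $A$.} For a real symmetric $M$ let $\OO_M$ be
the following sheaf on $A$. Its sections over $V$ are the holomorphic functions
$h$ on $p^{-1}V$ such that $\int_{p^{-1}K}|h|^2e^{-\varphi_M}<\infty$ for all
compact $K\subset V$. For a coherent sheaf ${\cal F}$ put
${\cal F}_M={\cal F}\otimes_{\OO_A}\OO_M$. We need three properties.

\begin{itemize}
\item[a)] The functor ${\cal F}\mapsto{\cal F}_M$ is exact.
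\item[b)] $(\OO_X)_M$ is the sheaf of holomorphic functions on $\widehat X$ which
are square integrable, with the weight $e^{-\varphi_M}$, locally over $X$.
\item[c)] The $L^2$ Dolbeault complexes of $\C^n$ and $\widehat X$ with this
weight give fine resolutions of $\OO_M$ and $(\OO_X)_M$.
\end{itemize}

For $M=0$ these are 2.6, 2.7, 2.9 and 3.4 of [CD]. All three are local on $A$.
Over a small open set, the operators $U_\lambda$ identify $\OO_M$ with the
$\OO_A$-module of holomorphic functions with values in $\ell^2(\Lambda)$, whatever
$M$ is. Hence a)--c) hold for every $M$. (Projective actions are also treated
directly in [Ey].) If ${\cal F}$ is a line bundle of type $M'$, then
${\cal F}_M\simeq\OO_{M+M'}$.

\begin{lmm} If the index of $M$ is greater than $q$, then $H^q(A,\OO_M)=0$. For
every $M$, the space ${\cal H}^q(M)$ of $L^2$ harmonic $(0,q)$-forms on
$(\C^n,e^{-\varphi_M})$ has dimension $\dim_\Lambda{\cal H}^q(M)=d_q(M)$.
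\end{lmm}

{\it Proof of the Lemma.} This is the usual harmonic oscillator computation.
Choose unitary coordinates in which $M=diag(\mu_1,\dots,\mu_n)$, and put
$T_a=\partial/\partial\overline z_a$. Then $[T_a,T_a^*]=\pi\mu_a$. On the forms
$h\,d\overline z_I$ the Laplacian is, up to a constant factor,
$$\sum_{a\in I}T_aT_a^*+\sum_{a\notin I}T_a^*T_a .$$
Suppose that the index exceeds $q=|I|$. Then $\mu_a<0$ for some $a\notin I$, and
$T_a^*T_a\ge\pi|\mu_a|$. So the Laplacian is invertible in degree $q$, and every
closed $L^2$ form of that degree is $\db$ of an $L^2$ form.

In one variable, $T_a$ has a non-zero $L^2$ kernel only if $\mu_a>0$, and $T_a^*$
only if $\mu_a<0$. In these cases the kernel is a Fock space or its conjugate,
and its reproducing kernel has constant density $|\mu_a|$ on the diagonal. Thus
there are harmonic forms only if $M$ is non-degenerate and
$I=\{a\ |\ \mu_a<0\}$. Their density is then $|\det M|$, and $\Lambda$ has
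covolume one. $\blacksquare$

{\it Step 4. Restriction to $X$.} Let $M$ be given by (\ref{M}). We claim that
\begin{equation}\label{res}
H^q(A,\OO_M)\to H^q(X,(\OO_X)_M)\quad\text{is bijective for }q<N .
\end{equation}
The ideal of $Z$ in $E^{2N}$ is generated by the $2\times2$ minors of the matrix
with rows $s(a)$ and $t(a')$, and $Z$ has the expected codimension $N$. Hence the
Eagon--Northcott complex ([Ei], Theorem A2.10) is a resolution
$$0\to K_N\to\dots\to K_1\to\OO\to\OO_Z\to0 .$$
Here $K_r$ is a direct sum of bundles $H^{-b}\boxtimes H^{-b'}$ with $b,b'\ge1$
and $b+b'=r+1$. The external tensor product of $k$ such complexes and of
$\OO_{E^l}$ is a resolution ${\cal K}_\bullet$ of $\OO_X$, with
${\cal K}_0=\OO_A$.

Consider a line bundle summand of ${\cal K}_r$, $r\ge1$, and let $M'$ be its type.
Suppose that it has positive homological degree in $c$ of the $k$ factors. Then
$c\ge1$ and $r\le Nc$. On the $2Nc$ coordinates of these factors we have
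$M'\le-m\cdot Id$. On the other hand $M<m\cdot Id$, because $D<(m/2)\cdot Id$ and
$|x_j|\le m/2$. So $M+M'$ is negative definite on a subspace of dimension
$2Nc\ge r+N$. By Lemma 1,
$$H^q(A,({\cal K}_r)_M)=0\qquad\text{for }r\ge1,\ q<r+N .$$
The sheaves ${\cal K}_r$, $r\ge1$, resolve the ideal ${\cal I}$ of $X$. By a),
the group $H^q(A,{\cal I}_M)$ vanishes as soon as all the groups
$H^{q+r-1}(A,({\cal K}_r)_M)$ vanish. This is the case for $q\le N$, and
(\ref{res}) follows.

{\it Step 5. Comparison of dimensions.} We must pass from (\ref{res}) to harmonic
forms, keeping in mind that $\db$ need not have closed range. Call a form on
$\C^n$ or $\widehat X$ {\it regular} if it is a smooth $\ell^2(\Lambda)$-valued
form in the local trivializations of Step 3. The usual proof of the Dolbeault
lemma applies to Hilbert-valued forms, so regular forms also give fine
resolutions. Their global sections are Fr\'echet spaces. We obtain continuous
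maps of complexes of Fr\'echet spaces
$$L^2(\C^n)\ \longleftarrow\ Reg(\C^n)\ \longrightarrow\ Reg(\widehat X)\
\longrightarrow\ L^2(\widehat X),$$
where the outer terms are the domains of $\db$ with the graph norm. All these maps
commute with the $U_\lambda$. The outer maps are bijective on cohomology by c).
The middle map is restriction, and it induces the map (\ref{res}).

A continuous map of Fr\'echet complexes which is bijective on $H^q$ is a
homeomorphism on $H^q$ for the quotient topologies. Indeed, the map from
(cocycles of the source)$\,\oplus\,$($(q-1)$-cochains of the target) onto the
cocycles of the target is open, by the open mapping theorem. So for $q<N$ the
Hausdorff quotients of the cohomology of the two outer complexes are
topologically isomorphic. These quotients are ${\cal H}^q(M)$ and
${\cal H}^q_\theta$. By Step 1 and Lemma 1 we get
$\dim_\Lambda{\cal H}^q_\theta=d_q(M)$. Together with (\ref{int}) this proves the
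theorem. $\blacksquare$

\section{Three consequences}

In this section $m=16$, and $Z$, $G$, $D$, $L$ are as in Theorem 1.

\subsection{Finite coverings}

The irrational number of Theorem 1 has an algebraic meaning.

\begin{prp} There is a decreasing sequence of normal subgroups of finite index in
$G$, with trivial intersection, such that the corresponding \'etale coverings
$Z'\to Z$ satisfy
$$\lim\ \frac{\dim H^0(Z',L)}{\deg(Z'/Z)}=h^0_G(Z,L).$$
\end{prp}

{\it Proof.} Let $[e]$ denote multiplication by an integer $e\ge1$ on $E^{2N}$.
We trivialize the fiber of $R$ at the origin. Since $R$ is symmetric, this gives
canonical isomorphisms $[e]^*R=R^{e^2}$. The map $v\mapsto v^e$ is a covering
$(R^e)^\times\to R^\times$ of degree $e^{4N+1}$ lying over $[e]$. Let
$G_e\subset G$ be the corresponding subgroup. It meets the center in $e\Z$, and it
projects onto $e\Z[i]^{2N}$. Hence $[G,G_e]\subset e\Z\subset G_e$, so $G_e$ is
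normal. The coverings are compatible with divisibility of $e$. Thus the groups
$G_e$, $e=1!,2!,3!,\dots$, decrease and have trivial intersection.

The covering $Z_e$ attached to $G_e$ is obtained from $[e]^{-1}Z$ by extracting
the $e$-th root of $[e]^*\sigma$. Therefore
$$H^0(Z_e,L)=\bigoplus_{-e/2<r\le e/2}H^0([e]^{-1}Z,\ [e]^*L\otimes R^{er}).$$
The $r$-th bundle is the restriction of a bundle of type $e^2M$, where
$M=D+(mr/e)J$. Tensor it with the pull-back of the Eagon--Northcott complex. As in
Step 4, the terms of positive degree are sums of negative line bundles, so they
have cohomology only in degree $2N$. Hence the $r$-th summand equals the space of
sections on $E^{2N}$. The matrix $M$ is either positive definite or has a
negative eigenvalue, because $mr/e\ne\pm\sqrt{12}$. So this space has dimension
$e^{4N}d_0(M)$. After division by $e^{4N+1}$ we get a Riemann sum for the integral
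of Theorem 2. $\blacksquare$

\subsection{Harmonic spinors}

In the rest of this section we use the following general facts ([CD], Section 3,
and [Ey], Sections 5 and 6). The numbers $h^q_\G$ are the dimensions of
$L^2$-cohomology groups, which are defined for all coherent sheaves. These groups
have long exact sequences and Leray spectral sequences, and the dimension is
additive in exact sequences.

\begin{thm} There is a smooth projective spin threefold with torsion-free
nilpotent fundamental group such that, for every K\"ahler metric on it, the
$L^2$ harmonic spinors on the universal covering have irrational von Neumann
dimension.
\end{thm}

{\it Proof.} Take $N=3$. The normal bundle of $Z$ is the pull-back of $T_{\PP^3}$,
and the two copies of $H$ are isomorphic on $Z$. So the canonical bundle
$\omega_Z$ is the restriction of $H^2\boxtimes H^2$. The bundle
$B=\omega_Z\otimes L^{-2}$ is therefore the restriction of a bundle of the
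positive type $32\cdot Id-2D$. Hence $B^2$ is ample and globally generated.

Let $\rho:Y\to Z$ be the double covering branched along a smooth divisor in
$|B^2|$, so that $\rho_*\OO_Y=\OO_Z\oplus B^{-1}$. The ramification divisor is
ample in $Y$ and is isomorphic to the branch divisor. The Lefschetz hyperplane
theorem, applied to both, gives $\pi_1(Y)=\pi_1(Z)=G$.

We have $\omega_Y=\rho^*(\omega_Z\otimes B)=\kappa^2$, where
$\kappa=\rho^*(\omega_Z\otimes L^{-1})$. So $\kappa$ defines a spin structure. Its
Dirac operator is $\sqrt2\,(\db+\db^*)$ acting on $(0,*)$-forms with values in
$\kappa$ (see [Hi]). Furthermore
$$\rho_*\kappa=(\omega_Z\otimes L^{-1})\oplus L .$$
Write $h^q=h^q_G(Z,L)$. The Hodge star operator gives
$h^q_G(Z,\omega_Z\otimes L^{-1})=h^{3-q}$. By Theorem 1 we have $h^2=0$, and by
Atiyah's index theorem $h^0-h^1-h^3=\chi(Z,L)$. The dimension of the harmonic
spinors is thus
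$$2(h^0+h^1+h^3)=4h^0-2\chi(Z,L),$$
which is irrational. $\blacksquare$

\subsection{$L^2$-Hodge numbers}

The $L^2$-Hodge numbers of a compact complex manifold $Y$ are the numbers
$h^{p,q}_\G(Y)=h^q_\G(Y,\Omega^p_Y)$. To make $L$ visible in them we use families
of complex tori of the kind introduced by Blanchard [Bl].

\begin{thm} There is a compact complex manifold $Y$ with torsion-free nilpotent
fundamental group whose universal covering has an irrational $L^2$-Hodge number
$h^{0,2}$.
\end{thm}

{\it Proof.} Take $N=4$. Five general sections generate $L$. They give an exact
sequence of bundles on $Z$
\begin{equation}\label{euler}
0\to L^{-1}\to W\otimes\OO\to{\cal Q}\to0,\qquad W=\C^5 .
\end{equation}
A vector $w\in W$ defines a holomorphic section of ${\cal Q}$. It also defines a
holomorphic section of $L$, namely the restriction to $L^{-1}$ of the functional
$\langle\cdot,w\rangle$ given by the standard Hermitian product. The resulting map
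$W\to{\cal Q}_z\oplus L_z$ is an $\R$-linear isomorphism for every $z\in Z$, since
a vector in its kernel both lies in $L_z^{-1}$ and is orthogonal to it. Hence
$$T=({\cal Q}\oplus L)/\Z[i]^5\ \times\ E$$
is a holomorphic family $\tau:T\to Z$ of complex tori.

For such a family, $R^1\tau_*\OO$ is dual to the kernel of the map from the
complexified lattice onto the bundle of Lie algebras. For the first factor this
map is $(W\oplus W^*)\otimes\OO\to{\cal Q}\oplus L$, and its kernel is
$L^{-1}\oplus{\cal Q}^*$. Therefore
$$R^1\tau_*\OO=V:=L\oplus{\cal Q}\oplus\OO,\qquad R^b\tau_*\OO=\Lambda^bV .$$

Blow up the $2$-torsion sections of $T$ and divide by the involution $-1$. We get
a compact complex manifold $Y$ and a smooth map $\rho:Y\to Z$. Its fibers are
Kummer manifolds, which are simply connected [Sp]. So $\pi_1(Y)=G$. The sheaf
$R^b\rho_*\OO$ is the invariant part of $\Lambda^bV$. For $b=0,1,2$ it equals
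$\OO$, $0$ and $\Lambda^2V$.

For an integer $c\ge0$ and $x\ne0$, the matrix $-cD+xJ$ has index at least $N$.
By Theorem 2,
\begin{equation}\label{van}
h^q_G(Z,L^{-c})=0\qquad\text{for }c\ge0,\ q\le3 .
\end{equation}
In particular $h^2_G(Z,\OO)=h^3_G(Z,\OO)=0$, and the Leray spectral sequence gives
$$h^{0,2}_G(Y)=h^0_G(Z,\Lambda^2V),\qquad
\Lambda^2V=L\oplus{\cal Q}\oplus(L\otimes{\cal Q})\oplus\Lambda^2{\cal Q}.$$
By (\ref{euler}) and (\ref{van}) we have $h^0_G(Z,{\cal Q})=0$. Tensoring
(\ref{euler}) with $L$ we get $h^0_G(Z,L\otimes{\cal Q})=5h^0_G(Z,L)$. Finally,
(\ref{van}) and the exact sequence
$$0\to L^{-2}\to W\otimes L^{-1}\to\Lambda^2W\otimes\OO\to\Lambda^2{\cal Q}\to0$$
give $h^0_G(Z,\Lambda^2{\cal Q})=0$. Thus $h^{0,2}_G(Y)=6h^0_G(Z,L)$, which is
irrational. $\blacksquare$

\begin{rmk} If the covering need not be universal, there is an example of
dimension three. For $N=1$ the curve $Z$ has genus $257$, and ${\cal Q}\simeq L$.
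The threefold $({\cal Q}\oplus L)/\Z[i]^2$ has
$h^{0,1}_G=h^1_G(Z,\OO)+2h^0_G(Z,L)=256+4\sqrt3$.
\end{rmk}

\begin{rmk} Blanchard's families are not K\"ahler. We make no claim about the
$L^2$-Hodge numbers of K\"ahler manifolds.
\end{rmk}

\section{Periods}

A real period [KZ] is an absolutely convergent integral of a rational function
over a semi-algebraic set, both defined over $\Q$. Let ${\cal P}\subset\R$ be the
$\Q$-span of all the numbers $h^q_\G(X,L)$ of Theorem 2 with $N\ge2$. Each of them
comes from a line bundle on the universal covering of a projective manifold whose
fundamental group is torsion-free and two-step nilpotent.

\begin{thm} The space ${\cal P}$ is the space of all real periods.
\end{thm}

We start with a variant of the symmetric determinantal representation of Helton,
McCullough and Vinnikov [HMV].

\begin{lmm} For every $Q\in\Q[x_1,\dots,x_k]$ there are a rational symmetric
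matrix $C$ and a diagonal matrix $\Delta(x)$, with entries in
$\{0,\pm x_1,\dots,\pm x_k\}$, such that $\det(C+\Delta(x))=\pm2Q(x)$.
\end{lmm}

{\it Proof.} A monomial $x_{j_1}\cdots x_{j_d}$ is the $(1,d+1)$ entry of the
inverse of $Id-\sum_ax_{j_a}e_{a,a+1}$. Taking direct sums, we write
$Q=v^tW(x)^{-1}u$, where $u$ and $v$ are rational vectors, $W$ has entries of
degree at most one, and $\det W=1$. By the Schur complement formula, the symmetric
matrix
$$S(x)=\begin{pmatrix}0&u^t&v^t\\u&0&W\\v&W^t&0\end{pmatrix}$$
has determinant $\pm2Q$. Every rational symmetric matrix is a sum of matrices
$\pm yy^t$ with rational vectors $y$. Hence $S(x)=S(0)+V\Delta'(x)V^t$, where $V$
is rational and $\Delta'$ is diagonal with entries $\pm x_j$. By the same formula,
$$\det\begin{pmatrix}S(0)&0&V\\0&\Delta'(x)&Id\\V^t&Id&0\end{pmatrix}
=\pm\det S(x).\qquad\blacksquare$$

\medskip

{\it Proof of Theorem 5.} By Theorem 2, every element of ${\cal P}$ is a period.
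We prove the converse in three steps. Put $w_r=\prod_j(1-x_j^2)^r$.

{\it Step 1.} We claim that for every $Q\in\Q[x]$ there is $n_0$ such that
\begin{equation}\label{abs}
\int_{[-1,1]^k}|Q|\,w_r\,g\;dx\in{\cal P}\qquad\text{for all }r>n_0,\ g\in\Q[x].
\end{equation}
Let $n_0$ be the size of the matrix $C+\Delta(x)$ of Lemma 2. Given $r>n_0$ and
$g$, choose $N\ge n_0+r+\deg g$. We enlarge the matrix by blocks of size one. For
each $j$ we add $r$ entries $1+x_j$ and $r$ entries $1-x_j$. Then we add further
entries $c\pm x_j$ until $x_j$ and $-x_j$ each occur exactly $N$ times on the
diagonal. Each further entry has its own rational constant $c\ge1$. Let $\beta(x)$
be the product of the further entries. After a permutation of the coordinates, the
enlarged matrix has the form
$$M(x)=D+\sum_jx_jJ_j$$
with a rational symmetric $D$. The diagonal places without a variable correspond
to the factor $E^l$.

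Inside the cube $(-1,1)^k$ all the added entries are positive, so the index of
$M(x)$ is at most $n_0$. Outside the closed cube it is at least $r>n_0$. Hence,
almost everywhere,
$$\sum_{q\le n_0}d_q(M(x))=2\,|Q|\,w_r\,\beta\cdot1_{[-1,1]^k}.$$
Choose an integer $e\ge1$ such that $eD$ is integral. Choose $m\ge2e$ such that
the eigenvalues of $eD$ are less than $m/2$. Since $n_0<N$, Theorem 2 applies to
$eD$ in all degrees $q\le n_0$. Substituting $ex$ for $x$, we get
$$\sum_{q\le n_0}h^q_\G(X,L)=2\,m^{-k}e^{n+k}\int_{[-1,1]^k}|Q|\,w_r\,\beta\;dx .$$
The polynomial $\beta$ is affine in each of the constants $c$. So the $\Q$-span of
the possible $\beta$ contains all the coefficients of $\beta$ regarded as a
polynomial in these constants. For each $j$ there are at least $\deg g$ further
entries, so these coefficients include, up to sign, all the monomials of $g$. This
proves (\ref{abs}).

{\it Step 2.} Let $S=\{p_1>0,\dots,p_d>0\}$, where $p_i\in\Q[x]$ are non-zero, and
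assume that $S\subset(-1,1)^k$. We show that $vol(S)\in{\cal P}$. For
$I\subset\{1,\dots,d\}$ put $Q_I=\prod_{i\in I}p_i$. Choose $r$ such that
(\ref{abs}) holds for all the $Q_I$, and put $\Phi=(w_r\,p_1\cdots p_d)^2$.

We use Bernstein's functional equation (for its use in the theory of periods
compare [BB]). By [Be] and [Ka] there are a differential operator $B(s)$ with
coefficients in $\Q[s,x]$ and a polynomial $b\in\Q[s]$, all of whose roots are
negative, such that
$$B(s)\,\Phi^{s+1}=b(s)\,\Phi^s .$$
The polynomial $\Phi$ is positive on $S$ and vanishes on its boundary. For large
real $s$ the function $1_S\Phi^{s+1}$ has compact support and has as many
continuous derivatives as the order of $B$. Integration by parts gives
$$b(s)\int_S\Phi^s\,dx=\int_S\Phi^{s+1}\cdot B(s)^t(1)\,dx ,$$
where $B(s)^t$ is the formal transpose. Both sides are holomorphic for
${\rm Re}\,s>0$ and have limits as $s\to+0$. Since $b(0)\ne0$, we obtain
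$$vol(S)=\int_S\Phi\,g\;dx,\qquad g=B(0)^t(1)/b(0)\in\Q[x].$$
Almost everywhere $1_S=2^{-d}\sum_Isign(Q_I)$. Since $\Phi$ is divisible by
$Q_Iw_r$, we have $sign(Q_I)\,\Phi\,g=|Q_I|\,w_r\,g_I$ with $g_I\in\Q[x]$.
By (\ref{abs}), $vol(S)\in{\cal P}$.

{\it Step 3.} By a theorem of Viu-Sos ([Vi], Theorem 1.1), every non-zero real
period is, up to sign, the volume of a compact semi-algebraic set defined over the
real algebraic numbers. By elimination of quantifiers this set can be described by
sign conditions on polynomials with rational coefficients. After a rational
dilation, and up to a set of measure zero, it is a finite disjoint union of sets
$S$ as in Step 2. So its volume belongs to ${\cal P}$. $\blacksquare$

\begin{cor} There is a line bundle $L$ on a projective manifold $X$ with
torsion-free nilpotent fundamental group $\G$ such that some $h^q_\G(X,L)$ is
transcendental.
\end{cor}

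Indeed, otherwise ${\cal P}$ would consist of algebraic numbers, whereas it
contains $\pi$.

We do not know whether numbers other than periods can occur.

\begin{que} Is $h^q_\G(X,F)$ a period for every vector bundle $F$ on a projective
manifold $X$ and every covering with nilpotent group $\G$?
\end{que}

\vspace{10mm}

{\bf References}

\vspace{3mm}
{\parindent=0pt \parskip=2mm

[At] M. Atiyah, Elliptic operators, discrete groups and von Neumann algebras.
Ast\'erisque 32--33 (1976), 43--72.

[Au] T. Austin, Rational group ring elements with kernels having irrational
dimension, arXiv:0909.2360.

[BB] P. Belkale, P. Brosnan, Periods and Igusa local zeta functions.
Int. Math. Res. Notices (2003).

[Be] I. N. Bernstein, The analytic continuation of generalized functions with
respect to a parameter. Funct. Anal. Appl. 6 (1972).

[Bl] A. Blanchard, Sur les vari\'et\'es analytiques complexes.
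Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

[BPS] M. Barja, R. Pardini, L. Stoppino, Linear systems on irregular varieties.
J. Inst. Math. Jussieu 19 (2020).

[Ca] F. Campana, Remarques sur les groupes de K\"ahler nilpotents.
Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

[CD] F. Campana, J.-P. Demailly, Cohomologie $L^2$ sur les rev\^etements d'une
vari\'et\'e complexe compacte, math/0002074.

[CT] J. Carlson, D. Toledo, Quadratic presentations and nilpotent K\"ahler groups.
J. Geom. Anal. 5 (1995).

[DL] L. Di Cerbo, L. Lombardi, $L^2$-Betti numbers and convergence of normalized
Hodge numbers via the weak generic Nakano vanishing theorem, arXiv:1906.06279.

[Ei] D. Eisenbud, Commutative algebra with a view toward algebraic geometry.
Springer, 1995.

[Ey] P. Eyssidieux, Invariants de von Neumann des faisceaux coh\'erents,
math/9806159.

[FL] W. Fulton, R. Lazarsfeld, Connectivity and its applications in algebraic
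geometry. Lecture Notes in Math. 862 (1981).

[GM] M. Goresky, R. MacPherson, Stratified Morse theory. Springer, 1988.

[Gra] \L. Grabowski, On Turing dynamical systems and the Atiyah problem.
Invent. Math. 198 (2014).

[Gro] M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory.
J. Differential Geom. 33 (1991).

[Hi] N. Hitchin, Harmonic spinors. Adv. Math. 14 (1974).

[HMV] J. W. Helton, S. McCullough, V. Vinnikov, Noncommutative convexity arises
from linear matrix inequalities. J. Funct. Anal. 240 (2006).

[JP] Z. Jiang, G. Pareschi, Cohomological rank functions on abelian varieties.
Ann. Sci. \'Ecole Norm. Sup. 53 (2020).

[Ka] M. Kashiwara, $B$-functions and holonomic systems. Invent. Math. 38 (1976).

[Ko] J. Koll\'ar, Shafarevich maps and automorphic forms.
Princeton University Press, 1995.

[KZ] M. Kontsevich, D. Zagier, Periods. In: Mathematics unlimited, 2001 and
beyond. Springer, 2001.

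[Li] P. Linnell, Division rings and group von Neumann algebras.
Forum Math. 5 (1993).

[PSZ] M. Pichot, T. Schick, A. \.Zuk, Closed manifolds with transcendental
$L^2$-Betti numbers, arXiv:1005.1147.

[Sp] E. Spanier, The homology of Kummer manifolds.
Proc. Amer. Math. Soc. 7 (1956).

[Vi] J. Viu-Sos, A semi-canonical reduction for periods of Kontsevich--Zagier,
arXiv:1509.01097.

}

\end{document}
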